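\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assA}{Assumption $\mathfrak A$}
\newtheorem*{assB}{Assumption $\mathfrak B$}
\setlist[enumerate,1]{label=\roman*),ref=\roman*)}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\DD}{\mathbb D}
\newcommand{\BB}{\mathbb B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
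\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathrm e}
\newcommand{\D}{\mathop{}\!\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Affine processes on positive trace-class operators]{A classification of infinitely divisible affine processes on positive trace-class operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify stochastically continuous, infinitely divisible affine Markov processes on the cone of positive trace-class operators. Neither differentiability in time nor boundedness of any coefficient is assumed. Under a first moment bound and a bound on the fluctuations of the trace, these processes correspond exactly to pairs consisting of a positive $C_0$-semigroup and a L\'evy--Khintchine intensity on its entrance laws, subject to one linear positivity condition. The Laplace transform is given by the unique solution of a generalised Riccati equation of Volterra type. If no moments exist but the integrated trace is finite, an explicit transformation reduces the process to this class.

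Every process in the class is the covariance of an affine stochastic volatility model with cylindrical noise. The examples include Musiela drift and self-exciting jumps whose rate is an unbounded functional of the covariance.
\end{abstract}
\maketitle

\section{Introduction}
In this paper we classify \emph{affine} Markov processes $(X_t)_{t\ge0}$ on the cone $\cL_1^+(H)$ of positive trace-class operators on a real separable Hilbert space $H$. These are the processes for which
\begin{equation}\label{eq:affine}
\EE_x\big[\e^{-\tr(uX_t)}\big]=\e^{-\phi_t(u)-\tr(\psi_t(u)x)}
\end{equation}
for all bounded positive operators $u$. They serve as the instantaneous covariance in forward curve models
\begin{equation}\label{eq:Y}
\D Y_t=\cA Y_t\D t+X_t^{1/2}\D W_t,\qquad Y_0=y\in H,
\end{equation}
and the trace class is the state space that allows $W$ to be a cylindrical Brownian motion.

In finite dimensions the affine processes on $\R_+^m\times\R^n$ and on positive semidefinite matrices are completely known \cite{DFS03,CFMT11}. In infinite dimensions the literature on operator cones consists of constructions. A L\'evy driven covariance was introduced in \cite{BRS18}. Cox, Karbach and Khedher added state-dependent jumps, on positive Hilbert--Schmidt operators and with bounded drift \cite{CKK22a}. They built a stochastic volatility model on this process under a commutativity condition, and named a trace-class valued theory as the way to remove that condition \cite{CKK22b}. Karbach obtained c\`adl\`ag paths \cite{Kar23} and treated Laplacian-type drifts, with trace-class values under further hypotheses \cite{Kar24}. Wishart processes were studied in \cite{CCK23}. For other infinite-dimensional state spaces see \cite{STY20,CT20}.

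These works do not say which affine processes exist. The finite-dimensional answer rests on the differentiability of $\psi$ in time \cite{KST13}, and this fails as soon as the drift is unbounded, for instance for the Musiela shift. For measure-valued branching processes the difficulty was overcome by Dynkin, Kuznetsov and Skorokhod \cite{DKS94} and by Leduc \cite{Led00}, who describe the branching by additive functionals of an underlying particle motion. As pointed out in \cite{CKK22a}, operator-valued affine processes are a non-commutative version of these processes. There is no particle motion to start from.

Our \emph{main contribution}, Theorem~\ref{thm:main}, is a classification in this non-commutative setting. We consider stochastically continuous processes with infinitely divisible transition laws which satisfy the moment conditions of Assumption~$\fA$. They correspond exactly to pairs $(T,\Pi)$ of the following kind. The semigroup $T$ describes the mean and is an arbitrary positive, quasi-contractive $C_0$-semigroup. The intensity $\Pi$ describes jumps and diffusion. It lives on the entrance laws of $T$, and its rates may be unbounded functionals of the state. The only constraint is that a \emph{linear} equation built from $T$ and $\Pi$ preserves positivity. The exponent is then the unique solution of a generalised Riccati equation, and the parameters can be recovered from the process. Theorem~\ref{thm:nomoments} shows that the moment conditions can be achieved by an explicit transformation whenever $\int_0^1\tr X_s\D s<\infty$ almost surely. This last property is what is needed for $\int X^{1/2}\D W$ to exist.

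Infinite divisibility is a hypothesis throughout. On $d\times d$ matrices, $d\ge2$, it excludes precisely the Wishart-type diffusion term \cite{CFMT11}. In infinite dimensions, Wishart processes with injective noise covariance and bounded drift exist only for initial values of finite rank \cite{CCK23}, so they are not processes on the whole cone.

The proof of necessity starts from the L\'evy measures of the transition laws over a short time $h$ and lets $h\to0$. The Riccati equation evaluates its solution at the jumps, where the solution has no continuity. The key step is Proposition~\ref{prop:key}, a superadditivity argument which shows that the offspring of a branching event does not branch again immediately. The proof of sufficiency rests on a maximum principle, obtained by a continuity argument modelled on the proof of Hunt's theorem on resolvents \cite{Mey66}. The use of entrance laws is borrowed from the theory of superprocesses \cite{Li22}. Combining jumps and diffusion in one measure goes back to Kolmogorov's canonical representation, and Volterra forms of the Riccati equation appear in \cite{CT20}.

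\subsection{Layout of the article}
Section~\ref{sec:model} introduces the processes and parameters and states the classification. Sections~\ref{sec:suff} and~\ref{sec:nec} prove it. Section~\ref{sec:nomoments} treats processes without moments, Section~\ref{sec:sv} the joint model \eqref{eq:Y}, and Section~\ref{sec:examples} gives examples.

\subsection{Notation}
Fix an orthogonal sum of finitely or countably many real separable Hilbert spaces. Let $E$ and $M$ be the spaces of self-adjoint block-diagonal operators on it that are of trace class and bounded, respectively. Their positive cones are $K$ and $M_+$, and $M=E^*$ under $\ip ux=\tr(ux)$. The main cases are $K=\cL_1^+(H)$ and $K=\cL_1^+(H)\times\R_+$. We write $\one$ for the identity, so that $\|x\|=\ip\one x$ on $K$. Every additive map $K\to[0,\infty)$ equals $\ip u\cdot$ for some $u\in M_+$. Fix finite-rank projections $P_j\uparrow\one$ in $M$. By the Cauchy--Schwarz inequality,
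\begin{equation}\label{eq:tail}
\|y-P_jyP_j\|\le2\big(\|y\|\,\ip{\one-P_j}y\big)^{1/2},\qquad y\in K.
\end{equation}

Put $\nabla_v\Lambda=\Lambda-\Lambda(\cdot+v)$. A function $\Lambda\colon M_+\to[0,\infty)$ is \emph{completely alternating} if $\nabla_{v_1}\cdots\nabla_{v_k}\Lambda\le0$ for all $k\ge1$ and $v_i\in M_+$. Equivalently, $\e^{-c\Lambda}$ is completely monotone for every $c>0$ \cite[Section 4.6]{BCR84}. In that case $1-\e^{-c\Lambda}$ is completely alternating too. Finally, $\DD=\{1,\frac12,\frac14,\dots\}$, and a \emph{dyadic time} is a non-negative integer multiple of an element of $\DD$.

\section{The covariance process and its parameters}\label{sec:model}

\subsection{Affine and branching processes}
\begin{definition}
A \emph{branching process} is a time-homogeneous Markov process $X$ on $K$ such that
\[
\EE_x\big[\e^{-\ip u{X_t}}\big]=\e^{-\ip{\psi_t(u)}x},\qquad u\in M_+,\ x\in K,
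\]
where $\psi_t\colon M_+\to M_+$ and $\psi_t(u)\to u$ in the weak$^*$ topology as $t\downarrow0$. We call $\psi$ its \emph{cumulant semigroup}, and identify processes with the same $\psi$.
\end{definition}

By \eqref{eq:tail}, the continuity condition is equivalent to $\|X_t-x\|\to0$ in probability. Hence $X$ is right-continuous in probability, and we always take a progressively measurable version.

Suppose that a stochastically continuous Markov process on $\cL_1^+(H)$ satisfies \eqref{eq:affine} and that its transition laws are infinitely divisible on $\cL_1^+(H)$. We call it an \emph{infinitely divisible affine process}. By Lemma~\ref{lem:bochner}, the function $c\phi_t+\tr(\psi_t(\cdot)x)$ is a Laplace exponent for every $c\ge0$. Therefore $(u,a)\mapsto(\psi_t(u),\phi_t(u)+a)$ is the cumulant semigroup of a branching process on $\cL_1^+(H)\times\R_+$ whose last coordinate is constant. Conversely, such a branching process started at $(x,1)$ is an infinitely divisible affine process. So it suffices to classify branching processes.

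\begin{assA}\leavevmode
\begin{enumerate}
\item There is an $\omega\ge0$ with $\EE_x\|X_t\|\le\e^{\omega t}\|x\|$ for all $t\ge0$ and $x\in K$.
\item Put $T_tx=\EE_xX_t$ and $N_t(u)=T_t^*u-\psi_t(u)$. Then for each $x\in K$,
\[
\sup_{h\in\DD}\ \sum_{0\le j<1/h}\ip{N_h(\one)}{T_{jh}x}<\infty.
\]
\end{enumerate}
\end{assA}

Under i), Scheff\'e's lemma gives $\EE_x\|X_t-x\|\to0$, so $T$ extends to a positive $C_0$-semigroup on $E$. Jensen's inequality gives $N_t(u)\ge0$. For an affine process, i) reads $1+\EE_x\tr X_t\le\e^{\omega t}(1+\tr x)$. Given i), condition ii) holds whenever $\sup_{t\in[0,1]\cap\mathbb Q}\|X_t\|$ is square integrable (Lemma~\ref{lem:L2}), but it also allows jumps of infinite variance. It plays the role of the bounded characteristic in \cite{DFL98}.

\subsection{Admissible parameters}
Let $T$ be a positive $C_0$-semigroup on $E$ with $\|T_t\|\le\e^{\omega t}$. Let $\Xi$ be the set of \emph{entrance laws} $\xi=(\xi_s)_{s>0}$ in $K$ with
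\[
T_t\xi_s=\xi_{t+s},\qquad\|\xi_s\|\le\e^{\omega s}.
\]
Through $\xi\mapsto(\xi_\delta)_{\delta\in\DD}$ it is a closed subset of $K^\DD$, hence Polish, and $(s,\xi)\mapsto\xi_s$ is continuous. We identify $x\in K$, $\|x\|\le1$, with $(T_sx)_{s>0}\in\Xi$.

\begin{definition}\label{def:intensity}
An \emph{intensity} for $T$ is a family $(\Pi_x)_{x\in K}$ of measures $\Pi_x(\D s,\D r,\D\eta)$ on $(0,\infty)\times[0,\infty)\times\Xi$ such that
\begin{enumerate}
\item $\Pi_x(s\le t)<\infty$ for all $t$, and $\Pi_{x+x'}=\Pi_x+\Pi_{x'}$;
\item $\Pi_{T_tx}$ is the image of $\Pi_x|_{\{s>t\}}$ under $s\mapsto s-t$.
\end{enumerate}
\end{definition}

A point $(s,r,\eta)$ with $r>0$ stands for a jump $r\eta$ at time $s$. The slice $r=0$ carries the diffusion.

The functional $x\mapsto\Pi_x(s\le t)$ belongs to $M_+$; let $c_t$ be its norm. As $t\downarrow0$ it tends to zero pointwise, hence uniformly on compact sets. By ii), $\Pi_x$ therefore charges no slice $\{s=t\}$. For $\xi\in\Xi$ define $\Pi_\xi$ by requiring that $\Pi_\xi|_{\{s>\delta\}}$, shifted by $-\delta$, equals $\Pi_{\xi_\delta}$ for all $\delta>0$. This is a Borel kernel with $\Pi_\xi(s\le t)\le c_t$. For a Borel function $F(t,r,\eta)$, bounded on bounded time intervals, and $\xi\in\Xi\cup K$, put
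\[
\cG F(t,\xi)=\int_{\{s<t\}}F(t-s,r,\eta)\,\Pi_\xi(\D s,\D r,\D\eta).
\]
Then for $0<\delta<t$,
\begin{equation}\label{eq:split}
\cG F(t,\xi)=\int_{\{s\le\delta\}}F(t-s,r,\eta)\D\Pi_\xi+\cG F(t-\delta,\xi_\delta).
\end{equation}
Suppose that $V(t,\xi)+\cG F(t,\xi)=\ip u{\xi_t}$ on $(0,\infty)\times\Xi$. This equation extends $V(t,\cdot)$ to an additive function on $K$, and \eqref{eq:split} gives
\begin{equation}\label{eq:boundary}
|V(t,\xi)-V(t-\delta,\xi_\delta)|\le\Pi_\xi(s\le\delta)\sup_{(0,t]}|F|\longrightarrow0\qquad(\delta\downarrow0).
\end{equation}

\begin{assB}
The pair $(T,\Pi)$ is \emph{admissible}. This means that for every $u\in M_+$ and every continuous $\theta\colon[0,\infty]\to[0,\infty)$ with $(r\wedge1)\theta(r)\le1$, the linear equation
\begin{equation}\label{eq:linear}
V(t,\xi)+\cG[\theta(r)V](t,\xi)=\ip u{\xi_t},\qquad t>0,\ \xi\in\Xi,
\end{equation}
has a non-negative Borel solution.
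\end{assB}

\begin{remark}
Let $T$ have a bounded generator $A$, and let $\Pi_x=\pi(T_sx;\D r,\D z)\D s$ with $z\in K$. Then \eqref{eq:linear} is Duhamel's formula for the generator $A-\int\theta(r)z\,\pi(\,\cdot\,;\D r,\D z)$. Admissibility says that the drift still preserves positivity after the mean of any part of the jumps has been removed. It is the counterpart of the inward pointing drift condition in \cite{CFMT11,CKK22a}.
\end{remark}

For $p\ge0$ put
\[
\ell(r,p)=\frac{\e^{-rp}-1+rp}{r(r\wedge1)},\qquad\ell(0,p)=\tfrac12p^2,\qquad\ell(\infty,p)=p,
\]
and let $\theta_n(r)=n\wedge(r\wedge1)^{-1}$ for $n\ge1$. The function $\ell$ is continuous on $[0,\infty]\times[0,\infty)$, and it is convex and increasing in $p$. Moreover
\begin{equation}\label{eq:ell}
\begin{gathered}
\e^{-1}(p\wedge p^2)\le\ell(r,p)\le p\vee p^2,\qquad\ell(r,cp)\le c^2\ell(r,p)\quad(c\ge1),\\
0\le\partial_p\ell(r,p)\le\theta_n(r)\quad(p\le n).
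\end{gathered}
\end{equation}

\subsection{The classification}
\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item Let $(T,\Pi)$ be admissible. For every $u\in M_+$ the generalised Riccati equation
\begin{equation}\label{eq:riccati}
\Psi(t,\xi)=\ip u{\xi_t}-\int_{\{s<t\}}\ell\big(r,\Psi(t-s,\eta)\big)\,\Pi_\xi(\D s,\D r,\D\eta)
\end{equation}
has a unique non-negative Borel solution on $(0,\infty)\times\Xi$. The formula $\ip{\psi_t(u)}x=\Psi(t,x)$ defines the cumulant semigroup of a branching process which satisfies Assumption~$\fA$ and has mean semigroup $T$.
\item Every branching process satisfying Assumption~$\fA$ arises in this way.
\item Two admissible pairs define the same process if and only if they have the same $T$ and the same \emph{mechanism}
\[
R_x(t;u,\delta)=\int_{\{s\le t\}}\ell(r,\ip u{\eta_\delta})\D\Pi_x,\qquad x\in K,\ u\in M_+,\ t,\delta>0.
\]
\end{enumerate}
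\end{theorem}

\begin{remark}\label{rem:LK}
Let $\mu_x$ be the image of $\Pi_x/(r(r\wedge1))$ on $\{r>0,\eta\ne0\}$ under $(s,r,\eta)\mapsto(s,\zeta)$, where $\zeta=r\eta$. Let $Q_x(t;u,\delta)=\int_{\{s\le t,\,r=0\}}\ip u{\eta_\delta}^2\D\Pi_x$. Then the mechanism has the L\'evy--Khintchine form
\[
R_x(t;u,\delta)=\tfrac12Q_x(t;u,\delta)+\int_{\{s\le t\}}\big(\e^{-\ip u{\zeta_\delta}}-1+\ip u{\zeta_\delta}\big)\,\mu_x(\D s,\D\zeta).
\]
The second difference $\nabla_\one\nabla_\one R_x$ in $u$ is the Laplace transform of a finite measure on $K$. Off the origin this measure is the image of $(1-\e^{-\|\zeta_\delta\|})^2\mu_x((0,t],\D\zeta)$ under $\zeta\mapsto\zeta_\delta$. Letting $\delta\downarrow0$, we see that the process determines the \emph{jump measure} $\mu$, and hence also the \emph{diffusion part} $Q$.
\end{remark}

\begin{corollary}\label{cor:affine}
The infinitely divisible affine processes on $\cL_1^+(H)$ satisfying Assumption~$\fA$ are exactly those given by admissible pairs on $\cL_1^+(H)\times\R_+$ for which $T$ preserves the last coordinate and $\Pi$ is carried by entrance laws with last coordinate zero.
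\end{corollary}
\begin{proof}
Let $u_0=(0,1)$. The last coordinate is constant if and only if $\psi_t(cu_0)=cu_0$ for all $c,t\ge0$. By \eqref{eq:boundary} and uniqueness, this holds if and only if $T_t^*u_0=u_0$ and $c\ip{u_0}{\xi_t}$ solves \eqref{eq:riccati}. Since $\ell(r,p)>0$ for $p>0$, the latter means that the last coordinate of $\eta$ vanishes $\Pi$-almost everywhere.
\end{proof}

\section{Admissible parameters define a branching process}\label{sec:suff}
Fix an admissible pair and a horizon $t_0$, and put $c=c_{t_0}$. Let $\BB$ be the space of bounded Borel functions on $(0,t_0]\times\Xi$ with the supremum norm.

\subsection{A maximum principle}
Call $w\in\BB$ \emph{elementary} if it is a finite sum
\[
w(t,\xi)=\sum_i1_{\{t>t_i\}}\ip{u_i}{\xi_{t-t_i}},\qquad t_i\ge0,\ u_i\in M_+.
\]
Let $\cW$ be the cone of bounded pointwise limits of sequences of elementary functions.

\begin{lemma}\label{lem:data}
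If $F\ge0$ is bounded and Borel, then $\cG F\in\cW$.
\end{lemma}
\begin{proof}
Let $t_i=i\delta$ for $1\le i\le t_0/\delta$, and define $u_i\in M_+$ by $\ip{u_i}x=\int_{\{s<\delta\}}F(t_i-s,r,\eta)\D\Pi_x$. For $t>t_i$, the number $\ip{u_i}{\xi_{t-t_i}}$ is the part of the integral $\cG F(t,\xi)$ over $t-t_i<s<t-t_i+\delta$. So the corresponding elementary function omits only a subset of $\{s\le\delta\}$ from this integral. Let $\delta\downarrow0$.
\end{proof}

\begin{proposition}\label{prop:max}
Let $\theta(t,r,\eta)$ be Borel with $0\le\theta\le\theta_n(r)$ for some $n$. Then the operator $V\mapsto V+\cG[\theta V]$ on $\BB$ has a bounded inverse $U_\theta$, which preserves bounded pointwise convergence, and
\[
0\le U_\theta w\le w\qquad(w\in\cW).
\]
In particular $U_\theta\cG$ is positive, and $|U_\theta\cG F|\le\cG|F|$ for bounded $F$.
\end{proposition}
\begin{proof}
The operators on $\BB$ that preserve bounded pointwise convergence form a norm-closed algebra. Call a bounded $\theta\ge0$ \emph{good} if $I+\cG\theta$ has an inverse $U_\theta$ in this algebra with $U_\theta w\ge0$ for all $w\in\cW$. In that case $U_\theta w=w-\cG[\theta U_\theta w]\le w$. By Lemma~\ref{lem:data}, $0\le U_\theta\cG F\le\cG F$ for $F\ge0$, so $U_\theta\cG$ is positive with norm at most $c$. This bound does not depend on $\theta$.

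If $\theta$ is good and $c\|\theta-\theta'\|_\infty<1$, then $I+\cG\theta'$ has the inverse
\[
U_{\theta'}=\sum_{k\ge0}\big(U_\theta\cG(\theta-\theta')\big)^kU_\theta,
\]
which lies in the algebra. We claim that $\theta'$ is good in two cases. If $0\le\theta'\le\theta$, every term of the series is non-negative on $\cW$. If $\theta'=\tau\theta_n$ with $\tau\in[0,1]$, we shift in time and add the solutions given by Assumption~$\fB$. This yields a non-negative solution of $V+\cG[\theta'V]=w$ for each elementary $w$, and this solution must be $U_{\theta'}w$. Taking limits gives $U_{\theta'}w\ge0$ on $\cW$.

The function $0$ is good. By finitely many steps of the second kind, $\theta_n$ is good. By finitely many steps of the first kind, so is every $\theta$ with $0\le\theta\le\theta_n$.
\end{proof}

\subsection{Analysis of the generalised Riccati equation}
\begin{proposition}\label{prop:riccati}
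For every $w\in\cW$ the equation
\begin{equation}\label{eq:riccatiw}
\Psi+\cG[\ell(r,\Psi)]=w
\end{equation}
has a unique non-negative solution $\Psi_w$. If $w_m\to w$ boundedly and pointwise in $\cW$, then $\Psi_{w_m}\to\Psi_w$ pointwise. For $w(t,\xi)=\ip u{\xi_t}$, the map $u\mapsto\Psi_w(t,\xi)$ is completely alternating.
\end{proposition}
\begin{proof}
\emph{Stability.} Put $\ell_\eps(r,p)=\ell(r\vee\eps,p)$ for $\eps\in[0,1]$. Let $\Psi,\Psi'\ge0$ solve \eqref{eq:riccatiw} with $(\ell_\eps,w)$ and $(\ell_{\eps'},w')$ in place of $(\ell,w)$. Choose $n\ge1$ with $w,w'\le n$; then $\Psi,\Psi'\le n$. By \eqref{eq:ell},
\[
\ell_\eps(r,\Psi)-\ell_\eps(r,\Psi')=\theta\,(\Psi-\Psi')
\]
for a Borel $\theta$ with $0\le\theta\le\theta_n$. Hence
\[
\Psi-\Psi'=U_\theta(w-w')+U_\theta\cG\big[(\ell_{\eps'}-\ell_\eps)(r,\Psi')\big].
\]
Since $U_\theta f=f-U_\theta\cG[\theta f]$, Proposition~\ref{prop:max} gives
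\begin{equation}\label{eq:stab}
|\Psi-\Psi'|\le|w-w'|+n\,\cG|w-w'|+c\sup_{r\ge0,\,p\le n}|\ell_\eps-\ell_{\eps'}|.
\end{equation}
This proves uniqueness and continuity in $w$.

\emph{Existence.} For $k\in\N$ let $r_k=r\vee\frac1k$. Then $\ell_{1/k}(r,p)=\theta_k(r)p-\beta(r,p)$, where
\[
\beta(r,p)=\theta_k(r)\,\frac{1-\e^{-r_kp}}{r_k}\le\theta_k(r)\,p.
\]
With $U=U_{\theta_k}$, define $\Psi^0=0$ and $\Psi^{j+1}=Uw+U\cG[\beta(r,\Psi^j)]$. This sequence is increasing. If $\Psi^j\le w$, then $\Psi^{j+1}\le U(w+\cG[\theta_kw])=w$. So it converges, and its limit $\Psi^{(k)}$ solves \eqref{eq:riccatiw} with $\ell_{1/k}$. Now $\ell_\eps\to\ell$ uniformly on $[0,\infty)\times[0,n]$. By \eqref{eq:stab}, $(\Psi^{(k)})$ is a Cauchy sequence in $\BB$, and its limit solves \eqref{eq:riccatiw}.

\emph{Dependence on $u$.} For $w=\ip u{\xi_t}$, the function $Uw$ is additive and non-negative in $u$. Composition with $\beta(r,\cdot)$ preserves complete alternation, and so does the positive linear operator $U\cG$. Thus every $\Psi^j$ is completely alternating in $u$, and the property passes to both limits.
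\end{proof}

By \eqref{eq:split}, for $\tau,t>0$ with $\tau+t\le t_0$ the solution $\Psi=\Psi_w$ satisfies
\begin{equation}\label{eq:restart}
\Psi(\tau+t,\xi)+\cG\big[\ell(r,\Psi(\tau+\cdot,\cdot))\big](t,\xi)=w(\tau+t,\xi)-\cG[\ell(r,\Psi)](\tau,\xi_t).
\end{equation}

\subsection{Construction of the process}
\begin{proof}[Proof of Theorem~\ref{thm:main} i)]
Proposition~\ref{prop:riccati} gives $\Psi$ on every horizon. The map $x\mapsto\Psi(t,x)$ is additive and non-negative, so it defines $\psi_t(u)\in M_+$, and $\psi_t(u)\le T_t^*u$. By Lemma~\ref{lem:bochner}, $\e^{-\ip{\psi_t(\cdot)}x}$ is the Laplace transform of a probability measure on $K$. It depends measurably on $x$ by the monotone class theorem.

The right-hand side of \eqref{eq:restart} equals $\ip{\psi_\tau(u)}{\xi_t}$. Uniqueness gives $\psi_{\tau+t}=\psi_t\circ\psi_\tau$, which is the Chapman--Kolmogorov equation. For $t\le1$ and $\tau\le t_0$ we also have
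\begin{equation}\label{eq:cont}
0\le\ip{T_t^*\psi_\tau(u)-\psi_{\tau+t}(u)}x\le C\,\Pi_x(s\le t),
\end{equation}
with $C$ depending only on $\|u\|$, $\omega$ and $t_0$. So $t\mapsto\psi_t(u)$ is weak$^*$ continuous on $[0,\infty)$, and we obtain a branching process.

For $r<\infty$ we have $\ell(r,\eps p)/\eps\to0$ as $\eps\downarrow0$. Dominated convergence in \eqref{eq:riccati} gives $\psi_t(\eps u)/\eps\to T_t^*u$. Hence $T$ is the mean semigroup and $\fA$~i) holds. By \eqref{eq:riccati} and \eqref{eq:ell}, the sum in $\fA$~ii) is at most $\e^{2\omega}\Pi_x(s\le1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} iii)]
The process determines $T$. Let $\Psi$ solve \eqref{eq:riccati} with $v=T_\delta^*u$ in place of $u$. Then $\Psi(\tau,\eta)\to\ip u{\eta_\delta}$ as $\tau\downarrow0$, and
\[
\ip{N_h(v)}{T_{jh}x}=\int_{\{jh<s<(j+1)h\}}\ell\big(r,\Psi((j+1)h-s,\eta)\big)\D\Pi_x.
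\]
Summing over $j<t/h$ and letting $h\downarrow0$ gives $R_x(t;u,\delta)$ for dyadic $t$. So the process determines the mechanism.

Conversely, let $\Pi$ and $\Pi'$ have the same mechanism, and let $\Psi$ and $\psi$ belong to $\Pi$. Approximating $\psi$ by step functions in time shows that
\[
\int_{\{s<t-\delta\}}\ell\big(r,\ip{\psi_{t-s-\delta}(u)}{\eta_\delta}\big)\D\Pi_x
\]
does not change if $\Pi$ is replaced by $\Pi'$. Let $\delta\downarrow0$ and use \eqref{eq:boundary}. It follows that $\Psi$ satisfies the equation for $\Pi'$ at all $x\in K$. Applying this at $(t-\delta,\xi_\delta)$ and letting $\delta\downarrow0$ gives the equation at every $\xi\in\Xi$. Uniqueness concludes the proof.
\end{proof}

\section{Every branching process has admissible parameters}\label{sec:nec}
Let $X$ satisfy Assumption~$\fA$. In this section $h,h',\delta\in\DD$ and $t_0\in\N$. Constants $C$ may depend on $t_0$, but not on $h$ or $\delta$.

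\subsection{Discretisation in time}
The law of $X_t$ is infinitely divisible, because it is the $n$-fold convolution of the law started at $x/n$. Let $L_t(x;\D y)$ be its L\'evy measure from Lemma~\ref{lem:LK}. By uniqueness it is additive in $x$, and $\int y\,L_t(x;\D y)\le T_tx$. Let $\pi_t(x;\D r,\D z)$ be the image of $\|y\|(\|y\|\wedge1)L_t(x;\D y)$ under $y\mapsto(\|y\|,y/\|y\|)$. Then
\begin{equation}\label{eq:N}
\ip{N_t(v)}x=\int\ell(r,\ip vz)\,\pi_t(x;\D r,\D z).
\end{equation}
Thus $N_t$ is increasing and superadditive on $M_+$, and $N_t(cv)\le c^2N_t(v)$ for $c\ge1$. Telescoping and using $\psi_t\le T_t^*$ gives
\begin{equation}\label{eq:tele}
N_{mh}(v)=\sum_{j<m}T_{jh}^*N_h\big(\psi_{(m-1-j)h}(v)\big)\le\sum_{j<m}T_{jh}^*N_h\big(T^*_{(m-1-j)h}v\big).
\end{equation}

Put $a^h_t=\sum_{j<t/h}T_{jh}^*N_h(\one)$ for $t\in h\N_0$. By $\fA$~ii) and the uniform boundedness principle, $a_t^h$ is bounded in $h$ for each $t$. Along a subsequence of $\DD$ it therefore has a weak$^*$ limit $a_t\in M_+$ for all dyadic times $t$. Using \eqref{eq:tele} with $v=\one$, we obtain for dyadic $s,t$ and all $h$ dividing $t$ that
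\begin{equation}\label{eq:a}
a_{t+s}=a_t+T_t^*a_s,\qquad N_t(\one)\le\e^{2\omega t}a_t,\qquad a^h_t\le\e^{2\omega h}a_t.
\end{equation}
If $x=\int_0^\eps T_sy\D s$ with $\delta\le\eps\in\DD$, then $\ip{a_\delta}x=\int_0^\delta\ip{a_\eps}{T_sy}\D s=O(\delta)$. Such $x$ are dense in $K$, so
\begin{equation}\label{eq:a0}
\ip{a_\delta}x\to0\quad\text{as }\delta\downarrow0,\text{ uniformly for $x$ in compact sets.}
\end{equation}

The discrete intensities are
\[
\Pi^h_x=\sum_{j\ge0}\delta_{(j+1)h}\otimes\pi_h(T_{jh}x;\cdot),
\]
where $\delta_{(j+1)h}$ is a Dirac mass. By \eqref{eq:ell}, \eqref{eq:N} and \eqref{eq:a}, for $t,\tau\in h\N_0$,
\begin{equation}\label{eq:mass}
\Pi^h_x(t<s\le t+\tau)\le C\ip{a_\tau}{T_tx}.
\end{equation}

\subsection{Branching events do not accumulate}
The number $\ip{a_\delta}z$ measures how much branching the state $z$ produces within time $\delta$. We show that it is small for typical offspring $z$, uniformly in $h$.

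\begin{proposition}\label{prop:key}
For every $x\in K$,
\[
\eps(\delta):=\sup_{h\le\delta}\int_{\{s\le t_0\}}\ip{a_\delta}z\D\Pi^h_x\longrightarrow0\qquad(\delta\downarrow0).
\]
\end{proposition}
\begin{proof}
For $h\le\delta$ put
\[
b^h_\delta=\sum_{j<\delta/h}T^*_{jh}N_h\big(a_{\delta-(j+1)h}\big),\qquad f_x(\delta,h)=\sum_{l<t_0/\delta}\ip{b_\delta^h}{T_{l\delta}x}.
\]
Since $a_1$ is bounded, $0\le f_x(\delta,h)\le C\ip{a^h_{t_0}}x\le C\|x\|$.

Let $h'\le h\le\delta$. We index the terms of $b^{h'}_\delta$ by the times $jh+ih'$ with $j<\delta/h$ and $i<h/h'$. Put $\sigma=h-(i+1)h'$ and $\tau=\delta-(j+1)h$. By \eqref{eq:a} and superadditivity,
\[
N_{h'}(a_{\sigma+\tau})\ge N_{h'}(a_\sigma)+N_{h'}(T_\sigma^*a_\tau).
\]
Apply $T^*_{ih'}$ and sum over $i$. The first terms add up to $b_h^{h'}$. By \eqref{eq:tele}, the second terms add up to at least $N_h(a_\tau)$. Applying $T_{jh}^*$ and summing over $j$ gives
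\[
b_\delta^{h'}\ge\sum_{j<\delta/h}T_{jh}^*b_h^{h'}+b_\delta^h,
\]
and therefore
\[
f_x(\delta,h')\ge f_x(\delta,h)+f_x(h,h').
\]
This forces $\sup_{h\le\delta}f_x(\delta,h)\to0$. Otherwise there are $\gamma>0$ and $\delta_1\ge h_1\ge\delta_2\ge h_2\ge\dots$ with $f_x(\delta_i,h_i)\ge\gamma$. Then $f_x(\delta_1,h_m)\ge m\gamma$ for all $m$, which contradicts boundedness.

In $b^h_{2\delta}$, each term with $(j+1)h\le\delta$ dominates $T_{jh}^*N_h(a_\delta)$. These terms cover the first half of each block of length $2\delta$. The second halves are covered after replacing $x$ by $T_\delta x$. Hence
\[
\int_{\{s\le t_0\}}\ell(r,\ip{a_\delta}z)\D\Pi_x^h\le f_x(2\delta,h)+f_{T_\delta x}(2\delta,h)\le2f_x(2\delta,h)+C\|T_\delta x-x\|.
\]
The right-hand side tends to zero uniformly in $h\le\delta$. The claim follows from the lower bound in \eqref{eq:ell}, the mass bound \eqref{eq:mass} and the Cauchy--Schwarz inequality.
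\end{proof}

\begin{lemma}\label{lem:tight}
For each $x\in K$, the family $(\Pi^h_x)_{h\in\DD}$ is tight on $[0,t_0]\times[0,\infty]\times\Xi$.
\end{lemma}
\begin{proof}
It suffices to show, for each $\delta_0\in\DD$, that the images under $z\mapsto T_{\delta_0}z$ are tight on $K$. Let $h\le\delta\le\delta_0$, and let $\tau=\tau(s)\in[0,\delta)$ be such that $s+\tau\in\delta\N$. By the identity in \eqref{eq:tele},
\[
\int_{\{s\le t_0\}}\ell\big(r,\ip{\psi_\tau(\one-P_j)}z\big)\D\Pi^h_x=\sum_{l<t_0/\delta}\ip{N_\delta(\one-P_j)}{T_{l\delta}x}.
\]
The right-hand side does not depend on $h$, and it tends to zero as $j\to\infty$ because $N_\delta\le T_\delta^*$. By \eqref{eq:a}, $T_\tau^*(\one-P_j)\le\psi_\tau(\one-P_j)+Ca_\delta$. Therefore
\[
\limsup_{j\to\infty}\ \sup_{h\le\delta}\int_{\{s\le t_0\}}\ip{\one-P_j}{T_\tau z}\D\Pi_x^h\le C\eps(\delta).
\]
By \eqref{eq:tail}, the point $T_{\delta_0}z=T_{\delta_0-\tau}T_\tau z$ lies within distance $C\ip{\one-P_j}{T_\tau z}^{1/2}$ of the compact set
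\[
\{T_\sigma y:\ 0\le\sigma\le\delta_0,\ y\in P_jKP_j,\ \|y\|\le\e^\omega\}.
\]
Given $\gamma>0$, choose first $\delta$ and then $j$. Then for all $h\le\delta$, the mass outside the $\gamma$-neighbourhood of this set is less than $\gamma$. Only finitely many $h$ exceed $\delta$, and $K$ is complete, so tightness follows.
\end{proof}

\subsection{Passage to the limit}
By \eqref{eq:mass}, the maps $x\mapsto\Pi^h_x|_{\{s\le t_0\}}$ are Lipschitz in total variation, uniformly in $h$. So there is a subsequence along which $\Pi^h_x\to\Pi_x$ weakly on bounded time intervals, for all $x\in K$. By \eqref{eq:a0} and \eqref{eq:mass}, the limit charges no slice $\{s=t\}$, $t\ge0$. It is additive in $x$. Property ii) of Definition~\ref{def:intensity} passes to the limit for dyadic $t$, and extends to all $t$ by continuity. Thus $\Pi$ is an intensity, except that it may charge $r=\infty$. For the moment we include this slice in the definition of $\cG$.

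\begin{lemma}\label{lem:limit}
Let $F$ be $\ell$, or $F(r,p)=\theta(r)p$ with $\theta$ as in Assumption~$\fB$. Let $v^h_t\in M_+$, $t\in h\N_0$, satisfy $v_0^h=u$ and
\[
\ip{v^h_{t+h}}x=\ip{v^h_t}{T_hx}-\int F(r,\ip{v_t^h}z)\,\pi_h(x;\D r,\D z).
\]
Pass to a further subsequence along which $v_t^h$ has a weak$^*$ limit $v_t$ for all dyadic $t$. Then there is a Borel function $V\ge0$ with
\[
V+\cG[F(r,V)]=\ip u{\xi_t}\quad\text{on }(0,\infty)\times\Xi,
\]
and $V(t,x)=\ip{v_t}x$ for dyadic $t>0$.
\end{lemma}
\begin{proof}
Telescoping gives, for $t,\tau\in h\N_0$,
\begin{equation}\label{eq:disc}
\ip{T_\tau^*v^h_t-v^h_{t+\tau}}x=\int_{\{s\le\tau\}}F\big(r,\ip{v^h_{t+\tau-s}}z\big)\D\Pi^h_x.
\end{equation}
Hence $v_t^h\le T_t^*u$, so the subsequence exists. By \eqref{eq:mass}, for $t+\tau\le t_0$,
\begin{equation}\label{eq:defect}
0\le T_\tau^*v_t^h-v^h_{t+\tau}\le Ca_\tau.
\end{equation}
The left inequality passes to the limit. So $\ip{v_\sigma}{\xi_{t-\sigma}}$ decreases as $\sigma\uparrow t$ through dyadic times $\sigma<t$. Let $V(t,\xi)$ be its limit, which is Borel and non-negative.

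Fix a dyadic time $t\le t_0$, and let $h\le\delta$ with $t\in\delta\N$. For $s\le t-\delta$, let $\sigma(s)$ be the largest multiple of $\delta$ not exceeding $t-s-\delta$. For $s\in h\N$, \eqref{eq:defect} gives
\[
\big|\ip{v^h_{t-s}}z-\ip{v^h_{\sigma(s)}}{T_{t-s-\sigma(s)}z}\big|\le C\ip{a_{2\delta}}z.
\]
The function $F$ is Lipschitz in $p$ on bounded sets, uniformly in $r$. By \eqref{eq:disc}, \eqref{eq:mass} and Proposition~\ref{prop:key}, the number $\ip u{T_tx}-\ip{v^h_t}x$ therefore differs from
\[
\int_{\{s\le t-\delta\}}F\big(r,\ip{v^h_{\sigma(s)}}{\eta_{t-s-\sigma(s)}}\big)\D\Pi^h_x
\]
by at most $C\eps(2\delta)+C\ip{a_\delta}{T_{t-\delta}x}$.

Keep $\delta$ fixed and let $h\to0$. Bounded weak$^*$ convergence is uniform on compact subsets of $K$, and $t-s-\sigma(s)\in[\delta,2\delta)$. So the integrands converge uniformly on compact sets. Their limit is bounded, and continuous off finitely many time slices. By tightness, the integral converges to the same expression with $v$ and $\Pi$. Now let $\delta\downarrow0$. Dominated convergence gives
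\[
\ip{v_t}x+\cG[F(r,V)](t,x)=\ip u{T_tx},\qquad t\text{ dyadic},\ x\in K.
\]
For general $(t,\xi)$, apply this at $(\sigma,\xi_{t-\sigma})$, let $\sigma\uparrow t$, and use \eqref{eq:split}. This is the required equation. Comparing it with the last display gives $V(t,x)=\ip{v_t}x$ for dyadic $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} ii)]
By \eqref{eq:N}, Lemma~\ref{lem:limit} applies to $F=\ell$ and $v_t^h=\psi_t(u)$. It yields a solution $\Psi$ of \eqref{eq:riccati} with $\Psi(t,x)=\ip{\psi_t(u)}x$ for dyadic $t$.

Let $\theta$ be as in Assumption~$\fB$. The operator
\[
S_hx=T_hx-\int\theta(r)z\,\pi_h(x;\D r,\D z)
\]
is positive, because the integral is at most $\int y\,L_h(x;\D y)\le T_hx$. Lemma~\ref{lem:limit} with $v^h_{jh}=(S_h^*)^ju$ yields a non-negative solution of \eqref{eq:linear}.

Next we remove the slice $r=\infty$. Let $\Psi^\eps$ be the solution for $u=\eps\one$. By \eqref{eq:ell} and \eqref{eq:boundary}, for dyadic $\sigma<\tau$ and small $\eps$,
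\[
\eps^{-1}\Psi^\eps(\tau,\eta)\ge\eps^{-1}\ip{\psi_\sigma(\eps\one)}{\eta_{\tau-\sigma}}-C\,\Pi_\eta(s\le\tau-\sigma).
\]
Letting $\eps\downarrow0$ and then $\sigma\uparrow\tau$ shows that $\liminf_{\eps\downarrow0}\eps^{-1}\Psi^\eps(\tau,\eta)\ge\|\eta_\tau\|$. On the other hand, $\ell(\infty,p)=p$, so for dyadic $t$,
\[
\int_{\{s<t,\,r=\infty\}}\Psi^\eps(t-s,\eta)\D\Pi_x\le\ip{N_t(\eps\one)}x=o(\eps).
\]
By Fatou's lemma, $\eta=0$ almost everywhere on $\{r=\infty\}$. All solutions vanish at $\eta=0$, so deleting this slice changes none of the equations.

Thus $(T,\Pi)$ is admissible. The cumulant semigroup given by part i) agrees with $\psi$ at dyadic times. Both are weak$^*$ right-continuous in $t$, so they coincide.
\end{proof}

\section{Processes without moments}\label{sec:nomoments}
We now drop Assumption~$\fA$. Let $X$ be a branching process with
\begin{equation}\label{eq:int}
\int_0^1\|X_s\|\D s<\infty\quad\text{almost surely, for every initial value.}
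\end{equation}
This holds in particular if $X$ has c\`adl\`ag paths. The finite-dimensional distributions of a measurable process determine the joint law of $X_t$ and $\int_0^t\|X_s\|\D s$. The sum of independent copies started at $x$ and $x'$ has the finite-dimensional distributions of the process started at $x+x'$. Hence
\[
\ip{\chi_t(u)}x=-\log\EE_x\Big[\exp\Big(-\ip u{X_t}-\int_0^t\|X_s\|\D s\Big)\Big]
\]
defines maps $\chi_t\colon M_+\to M_+$. They form a semigroup by the Markov property.

\begin{theorem}\label{thm:nomoments}
Under \eqref{eq:int} there are $\lambda\ge0$ and an injective $v\in M_+$ with the following properties.
\begin{enumerate}
\item The limit $\chi^\lambda_t(u)=\lim_{m\to\infty}(\e^{-\lambda t/m}\chi_{t/m})^m(u)$ exists in norm.
\item The formula
\[
v^{1/2}\hat\psi_t(u)v^{1/2}=\chi^\lambda_t\big(v+v^{1/2}uv^{1/2}\big)-v
\]
defines the cumulant semigroup of a branching process satisfying Assumption~$\fA$ with $\omega=0$. Thus $\hat\psi$ is given by an admissible pair $(T,\Pi)$.
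\item The parameters $(\lambda,v,T,\Pi)$ determine the law of $X$.
\end{enumerate}
\end{theorem}

The transformation consists of a scalar damping, an Esscher change of measure and a conjugation by $v^{1/2}$.

\begin{proof}
Each $\chi_t$ is increasing and weak$^*$ sequentially continuous. By Jensen's inequality, $\chi_t(cu)\le c\chi_t(u)$ for $c\ge1$. Also $\chi_t(u)\to u$ weak$^*$ as $t\downarrow0$. The uniform boundedness principle and the semigroup property now give $C_0:=1\vee\sup_{t\le1}\|\chi_t(\one)\|<\infty$. Put $\lambda=\log C_0$.

\emph{Step 1: damping.} For a partition $\cP$ of $[0,t]$ with step sizes $h_1,\dots,h_m$ and mesh $h$, let $\Phi^-_\cP$ be the composition of the maps $\e^{-\lambda h_k}\chi_{h_k}$. Let $\Phi^+_\cP$ be the composition of the maps $\chi_{h_k}(\e^{-\lambda h_k}\cdot)$. The inequality for $\chi_t(cu)$ shows that $\Phi^-_\cP$ increases and $\Phi^+_\cP$ decreases under refinement. It also gives
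\[
\Phi^-_\cP\le\Phi^+_\cP\le\e^{\lambda h}\Phi^-_\cP.
\]
The second bound follows by induction on $k$: if $w^+\le\e^{\lambda h}w^-$, then
\[
\chi_{h_k}(\e^{-\lambda h_k}w^+)\le\e^{\lambda(h-h_k)}\chi_{h_k}(w^-).
\]
So $\Phi^\pm_\cP$ converge as $h\to0$, uniformly on bounded sets, to a semigroup $\chi^\lambda$ with
\begin{equation}\label{eq:sandwich}
\e^{-\lambda t}\chi_t(u)\le\chi^\lambda_t(u)\le\chi_t(\e^{-\lambda t}u).
\end{equation}
The maps $\chi_t^\lambda$ inherit the properties listed for $\chi_t$. For every $x$, $\exp(-\ip{\Phi_\cP^-(\cdot)}x)$ is the Laplace transform of a finite measure, obtained by composing sub-Markov kernels. Hence $\ip{\chi^\lambda_t(\cdot)}x$ is completely alternating.

\emph{Step 2: a fixed point.} By \eqref{eq:sandwich}, $\chi_1^\lambda(C_0\one)\le C_0\one$. So $\chi^\lambda_t(0)$, which increases in $t$, is bounded. Its weak$^*$ limit $v$ satisfies $\chi_t^\lambda(v)=v$ for all $t$. It is injective, because $v\ge\e^{-\lambda}\chi_1(0)$ and $\ip{\chi_1(0)}x>0$ for $x\ne0$.

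\emph{Step 3: the transformed process.} Put $Jx=v^{1/2}xv^{1/2}$. Then $JK$ is dense in $K$, and $J^*$ is an order isomorphism from $M_+$ onto $\{w\in M_+:w\le cv\text{ for some }c\}$. Since
\[
0\le\chi_t^\lambda(v+J^*u)-v\le\|u\|\,v,
\]
the semigroup $\hat\psi$ is well defined, and $\hat\psi_t(u)\le\|u\|\one$. For $y\in JK$, the function $\ip{\hat\psi_t(\cdot)}y$ satisfies the hypotheses of Lemma~\ref{lem:bochner}, and $\ip{\hat\psi_t(u)}y\to\ip uy$ as $t\downarrow0$. Both facts extend to all $y\in K$ by density. So $\hat\psi$ is a cumulant semigroup. The bound $\hat\psi_t(\eps\one)\le\eps\one$ gives $\fA$~i) with $\omega=0$.

Let $T$ and $N$ belong to $\hat\psi$. The function $g(c)=\ip{\chi^\lambda_h(cv)}x$ is a Bernstein function with $g(1)=\ip\one{Jx}$ and $g'(1)=\ip{T_h^*\one}{Jx}$. Since $g'$ is convex, $g(2)\ge g(2)-g(0)\ge2g'(1)$. Hence
\[
\ip{N_h(\one)}{Jx}=g'(1)-g(2)+g(1)\le g(1)-g'(1).
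\]
This says $N_h(\one)\le\one-T_h^*\one$. The sum in $\fA$~ii) is therefore bounded by a telescoping sum, which is at most $\|x\|$.

\emph{Step 4: recovery.} For $w\in J^*M_+$, the pair $(v,\hat\psi)$ determines $\chi_t^\lambda(cv+w)$ for $c\ge1$. Bernstein functions are analytic on $(0,\infty)$, so it determines this for all $c\ge0$. The set $J^*M_+$ is weak$^*$ sequentially dense in $M_+$, so $\chi^\lambda$ is determined. With $h=t/m$, \eqref{eq:sandwich} gives
\[
\big(\chi^\lambda_h(\e^{\lambda h}\cdot)\big)^m\le\chi_t\le\big(\e^{\lambda h}\chi_h^\lambda\big)^m\le\e^{\lambda h}\big(\chi^\lambda_h(\e^{\lambda h}\cdot)\big)^m,
\]
so $\chi$ is determined. Finally, $\chi$ determines the finite-dimensional distributions of $X$ on $[0,t]$ under the measure $\exp(-\int_0^t\|X_s\|\D s)\,\mathbb P_x$. These determine the joint law of $X_t$ and the integral under that measure. Dividing by the density gives the law of $X_t$.
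\end{proof}

\section{The joint stochastic volatility model is affine}\label{sec:sv}
Let $X$ be an affine process as in Corollary~\ref{cor:affine}, started at $x$. Let $W$ be an independent cylindrical Brownian motion on $H$, and let $\cA$ generate a $C_0$-semigroup $S$ on $H$. Since $\EE\int_0^t\tr X_s\D s<\infty$, equation \eqref{eq:Y} has the mild solution
\[
Y_t=S_ty+\int_0^tS_{t-s}X_s^{1/2}\D W_s.
\]
The next result is the analogue of the transform formula of \cite{CKK22b}. It needs no commutativity condition. We regard operators on $H$ as elements of $M$ with last coordinate zero.

\begin{theorem}\label{thm:sv}
Let $g\in H$, let $u$ be a bounded positive operator, and put $f_s=\frac12S_s^*g\otimes S_s^*g$. Let $\Psi_w$ solve \eqref{eq:riccatiw} with
\[
w(\tau,\xi)=\ip u{\xi_\tau}+\int_0^\tau\ip{f_s}{\xi_{\tau-s}}\D s.
\]
Then for $t>0$,
\[
\EE\big[\e^{\mathrm i\ip{Y_t}g_H-\ip u{X_t}}\big]=\exp\big(\mathrm i\ip y{S_t^*g}_H-\Psi_w(t,(x,1))\big).
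\]
\end{theorem}
\begin{proof}
Given $X$, the variable $\ip{Y_t}g_H$ is Gaussian with mean $\ip y{S_t^*g}_H$ and variance $2\int_0^t\ip{f_s}{X_{t-s}}\D s$. Let $t_i=it/m$ and
\[
w_m(\tau,\xi)=\ip u{\xi_\tau}+\frac tm\sum_{0\le i<m}1_{\{\tau>t_i\}}\ip{f_{t_i}}{\xi_{\tau-t_i}}.
\]
Then $w_m\to w$ boundedly and pointwise on $(0,t]\times\Xi$, so $w\in\cW$. By \eqref{eq:restart} and uniqueness, $\Psi_{w_m}(t,\cdot)=\ip{v_m}\cdot$, where $v_0=u$ and $v_{i+1}=\psi_{t/m}(v_i+\frac tmf_{t_i})$. The Markov property gives
\[
\e^{-\Psi_{w_m}(t,(x,1))}=\EE\Big[\exp\Big(-\ip u{X_t}-\frac tm\sum_{0\le i<m}\ip{f_{t_i}}{X_{t-t_i}}\Big)\Big].
\]
The left-hand side converges by Proposition~\ref{prop:riccati}. The Riemann sums converge in $L^1$, because $X$ is right-continuous in $L^1$ and $f$ is continuous.
\end{proof}

\section{Examples}\label{sec:examples}
If $\Pi$ is carried by points of $K$, it suffices to check \eqref{eq:linear} for $\xi=x\in K$. The equation itself then extends $V$ to $\Xi$, and the extension is non-negative by \eqref{eq:boundary}.

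\subsection{Unbounded drift with ordinary jumps}
Let $A_0$ generate any positive quasi-contractive $C_0$-semigroup on $E$. Let $\mu(x;\D y)$ be measures on $K\setminus\{0\}$, additive in $x$, with $\int\|y\|\,\mu(x;\D y)<\infty$. Put $\Gamma x=\int y\,\mu(x;\D y)$, and let $A_0+\Gamma$ generate $T$. Let $\Pi_x$ be the image of $\|y\|(\|y\|\wedge1)\mu(T_sx;\D y)\D s$ under $y\mapsto(\|y\|,y/\|y\|)$.

For $\theta$ as in Assumption~$\fB$, put $\Gamma_\theta x=\int\theta(\|y\|)(\|y\|\wedge1)y\,\mu(x;\D y)$. Then $\Gamma-\Gamma_\theta$ is bounded and positive, so $A_0+\Gamma-\Gamma_\theta$ generates a positive semigroup $T^\theta$. By Duhamel's formula, $\ip u{T_t^\theta x}$ solves \eqref{eq:linear}. So $(T,\Pi)$ is admissible, and \eqref{eq:riccati} is the mild form of
\[
\partial_t\ip{\psi_t}x=\ip{\psi_t}{A_0x}+\int\big(1-\e^{-\ip{\psi_t}y}\big)\,\mu(x;\D y).
\]
On $\cL_1^+(H)\times\R_+$ one may take $A_0(x,c)=(\cA x+x\cA^*+cb,0)$, where $b\in\cL_1^+(H)$ and $\cA$ generates a quasi-contractive shift semigroup. For the Laplacian, compare \cite{Kar24}.

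When the mean is a bounded perturbation of such a Lyapunov semigroup, the state-dependent noise is necessarily of finite variation. The following extends Mayerhofer's theorem for matrices \cite{May12}, and the proof uses his idea of comparing rank-one initial values.

\begin{proposition}\label{prop:lyap}
Let $K=\cL_1^+(H)$ with $\dim H\ge2$, and let $X$ be a branching process satisfying $\fA$~i). Suppose that $\|T_tx-S_txS_t^*\|\le Ct\|x\|$ for $t\le1$ and some $C_0$-semigroup $S$ on $H$. Then $\fA$~ii) holds, and $X$ has an admissible intensity with $\int_{\{s\le t\}}(r\wedge1)^{-1}\D\Pi_x<\infty$ for all $t$ and $x$. In particular $Q=0$.
\end{proposition}
\begin{proof}
Write $L^g=L_h(g\otimes g;\cdot)$, and let $p_g$ be the projection onto $(S_hg)^\perp$. Then
\[
\int\ip{p_g}y\,L^g(\D y)\le\ip{p_g}{T_h(g\otimes g)}\le Ch\|g\|^2.
\]
We claim that $\int\|y\|\,L^g(\D y)\le C'h$ for $\|g\|=1$ and small $h$. This is clear if $S_hg=0$.

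Otherwise fix a two-dimensional subspace, and let $h$ be so small that $\|S_hg'\|\ge\frac12\|g'\|$ on it. Choose $g'$ in this subspace with $S_hg'\perp S_hg$ and $\|S_hg'\|=\|S_hg\|$. Then $\|g'\|$ is bounded uniformly in $g$ and $h$, and $p_g+p_{g\pm g'}\ge\frac14\one$. Additivity gives $2L^g\le L^{g+g'}+L^{g-g'}$. So $2L^g=L_++L_-$ with $0\le L_\pm\le L^{g\pm g'}$, and
\[
\int\|y\|\D L_\pm\le8\int\ip{p_g}y\D L^g+4\int\ip{p_{g\pm g'}}y\D L^{g\pm g'}\le C'h.
\]
By the spectral theorem, $\int\|y\|\,L_h(x;\D y)\le C'h\|x\|$ for all $x\in K$. This gives $\fA$~ii), and it bounds $\int_{\{s\le t\}}(r\wedge1)^{-1}\D\Pi_x^h$ uniformly in small $h$. The bound passes to the weak limit by lower semicontinuity.
\end{proof}

\subsection{Jumps triggered by the variance at the short end}
Let $H=L^2(0,\infty)$ and $S_tg=g(\cdot+t)$. For $x=\sum_i\lambda_ig_i\otimes g_i$, let $d_x=\sum_i\lambda_ig_i^2\in L^1(0,\infty)$ be the diagonal of its kernel. We want jumps with L\'evy measure $m$ to occur at the rate $d_{X_t}(0)$, which is an unbounded functional of $X_t$.

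Assume that $\bar y=\int y\,m(\D y)$ exists and $\|\bar y\|\le1$. Let $\varphi_x$ solve the renewal equation $\varphi_x=d_x+d_{\bar y}*\varphi_x$, and put
\[
T_tx=S_txS_t^*+\int_0^t\varphi_x(s)\,S_{t-s}\bar yS_{t-s}^*\D s.
\]
This is an exit and reinsertion semigroup, compare \cite{SHW17}. Uniqueness in the renewal equation gives $\varphi_{T_tx}=\varphi_x(t+\cdot)$, and hence the semigroup property. Moreover $\|T_tx\|=\|x\|-(1-\|\bar y\|)\int_0^t\varphi_x(s)\D s$ on $K$.

Let $\Pi_x$ be the image of $\varphi_x(s)\D s\,\|y\|(\|y\|\wedge1)m(\D y)$. Given $\theta$, put $\bar y_\theta=\int\theta(\|y\|)(\|y\|\wedge1)y\,m(\D y)$, and build $T^\theta$ in the same way from $\bar y-\bar y_\theta\in K$. Taking Laplace transforms in $t$ shows that
\[
T_tx=T^\theta_tx+\int_0^t\varphi_x(s)\,T^\theta_{t-s}\bar y_\theta\D s.
\]
So $(T,\Pi)$ is admissible. Using the renewal equation once more, \eqref{eq:riccati} becomes
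\[
\ip{\psi_t(u)}x=\ip u{S_txS_t^*}+(d_x*\kappa)(t),\qquad\kappa(t)=\int\big(1-\e^{-\ip{\psi_t(u)}y}\big)\,m(\D y).
\]
Inserting the first formula into the second gives a \emph{scalar} Volterra equation for $\kappa$, whose kernels $d_y$ may be singular at the origin.

\subsection{A diffusion part along an entrance law}
This example shows that neither the slice $r=0$ nor the entrance laws outside $K$ can be omitted, even for $K=\cL_1^+(H)$. Let $H=\ell^2$ with basis $(f_i)$, and let $q=\operatorname{diag}(q_i)$ with $q_i>0$ and $\sum_i1/q_i<\infty$.

Let $Z$ be the K-process on $\N\cup\{\infty\}$, see \cite{FM08}. It stays at $i$ for an exponential time of rate $q_i$ and then jumps to $\infty$. From $\infty$ it enters each state at unit rate, measured in a continuous local time $L$. It satisfies $Z_t\ne\infty$ almost surely for each $t>0$. With $\tau$ the hitting time of $\infty$, put
\begin{gather*}
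T_tx=\e^{-tq/2}x\,\e^{-tq/2}+\sum_ix_{ii}\,\EE_i\big[f_{Z_t}\otimes f_{Z_t};\tau\le t\big],\qquad\bar\eta_t=\EE_\infty\big[f_{Z_t}\otimes f_{Z_t}\big],\\
\Pi_x=\sum_ix_{ii}\,\EE_i[\D L_s]\otimes\delta_0\otimes\delta_{\bar\eta}.
\end{gather*}
Under $T$ the diagonal follows $Z$ and the other entries decay, so $T$ is a positive trace-preserving $C_0$-semigroup. The entrance law $\bar\eta$ is not a point of $K$, since its entries tend to zero as $t\downarrow0$ while its trace is one.

Let $n=\theta(0)$. The identity $1-\e^{-nL_t}=n\int_0^t\e^{-n(L_t-L_s)}\D L_s$ and the strong Markov property show that
\begin{align*}
V(t,x)&=\ip u{\e^{-tq/2}x\,\e^{-tq/2}}+\sum_ix_{ii}\,\EE_i\big[\e^{-nL_t}u_{Z_tZ_t};\tau\le t\big],\\
V(t,\bar\eta)&=\EE_\infty\big[\e^{-nL_t}u_{Z_tZ_t}\big]
\end{align*}
satisfy \eqref{eq:linear} on $K$ and at $\bar\eta$. As before, $V$ extends to a non-negative solution on $\Xi$. So $(T,\Pi)$ is admissible, with $\mu=0$ and $Q\ne0$. By Remark~\ref{rem:LK}, this process has no description without a diffusion part.

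\section{Conclusion and Outlook}
Theorem~\ref{thm:main} and Corollary~\ref{cor:affine} give necessary and sufficient parameter conditions for infinitely divisible affine processes on positive trace-class operators under Assumption~$\fA$. Theorem~\ref{thm:sv} makes each of them the covariance of an affine forward curve model.

Three matters are not addressed here. We have assumed infinite divisibility and have not derived it from the affine property. Theorem~\ref{thm:nomoments} represents every process with finite integrated trace, but it does not say which quadruples $(\lambda,v,T,\Pi)$ occur. Finally, we make no claim about path regularity in trace norm, since a jump along an entrance law need not be an operator.

\appendix
\section{Auxiliary results}
The first two lemmas are of a standard type, compare \cite{BCR84,PR06}. We include proofs.

\begin{lemma}\label{lem:bochner}
A function $\Lambda\colon M_+\to[0,\infty)$ is the Laplace exponent of an infinitely divisible law on $K$ if and only if it is completely alternating and $\Lambda(u_n)\to0$ for every sequence $u_n\to0$ in the weak$^*$ topology.
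\end{lemma}
\begin{proof}
Necessity follows from $\Lambda=\lim_nn(1-\e^{-\Lambda/n})$ and dominated convergence.

Conversely, $\Lambda(0)=0$ and $\Lambda$ is increasing and subadditive, so $|\Lambda(u)-\Lambda(u')|\le\Lambda(|u-u'|)$. A continuous completely monotone function on a finite-dimensional closed convex cone is the Laplace transform of a measure on the dual cone \cite{Cho69}. Hence the restriction of $\e^{-\Lambda}$ to $P_jM_+P_j$ is the Laplace transform of a law on $P_jKP_j$. These laws are consistent, so Kolmogorov's theorem gives random $y_j$ with $y_j=P_jy_{j+1}P_j$.

Since $\EE\,\e^{-\eps\|y_j\|}\ge\e^{-\Lambda(\eps\one)}\to1$ as $\eps\downarrow0$, the increasing sequence $\|y_j\|$ is almost surely bounded. By \eqref{eq:tail}, $y_j$ converges to some $y\in K$. As $|u-P_juP_j|\to0$ strongly, we get $\EE\,\e^{-\ip uy}=\lim_j\e^{-\Lambda(P_juP_j)}=\e^{-\Lambda(u)}$. The same argument applies to $\Lambda/n$.
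\end{proof}

\begin{lemma}\label{lem:LK}
Let $\Lambda$ be the Laplace exponent of an infinitely divisible law on $K$ with mean $m\in K$. There are a unique $d\in K$ and a unique measure $L$ on $K\setminus\{0\}$ with
\[
\Lambda(u)=\ip ud+\int\big(1-\e^{-\ip uy}\big)L(\D y),\qquad m=d+\int y\,L(\D y).
\]
\end{lemma}
\begin{proof}
Let $\rho_n$ be the law with exponent $\Lambda/n$. Let $\sigma_n$ be the image of $n\|y\|\rho_n(\D y)$ under $y\mapsto(r,z)=(\|y\|,y/\|y\|)$. Then $\int z\D\sigma_n=m$. By \eqref{eq:tail}, the $\sigma_n$ are tight on $[0,\infty]\times\{\|z\|=1\}$. A limit point $\sigma$ satisfies
\[
\Lambda(u)=\int r^{-1}\big(1-\e^{-r\ip uz}\big)\D\sigma,
\]
where the integrand is $\ip uz$ at $r=0$ and zero at $r=\infty$. This gives $d$ and $L$, and differentiation at $u=0$ gives the mean. For uniqueness, note that $\Lambda(\cdot+\one)-\Lambda$ is the Laplace transform of $\|d\|\delta_0+(1-\e^{-\|y\|})L$.
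\end{proof}

\begin{lemma}\label{lem:L2}
If $\fA$~i) holds and $\zeta^2:=\EE_x\sup_{t\in[0,1]\cap\mathbb Q}\|X_t\|^2<\infty$, then the supremum in $\fA$~ii) is finite at $x$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:LK}, $\ip{N_h(\one)}y\le\frac12\operatorname{Var}_y\|X_h\|$. The process $Z_j=\e^{-\omega jh}\|X_{jh}\|$, $0\le j\le k=1/h$, is a non-negative supermartingale. Let $Z=Z_0+B-A$ be its Doob decomposition, with martingale part $B$. The sum in $\fA$~ii) is at most $\frac12\e^{2\omega}\EE B_k^2$. Since $A_k\le Z_0+B_k$,
\begin{align*}
\EE B_k^2=\sum_{j<k}\EE\big[Z_{j+1}^2-(Z_j-\Delta A_{j+1})^2\big]&\le\zeta^2+2\zeta\|A_k\|_{L^2}\\
&\le3\zeta^2+2\zeta\|B_k\|_{L^2}.
\end{align*}
Hence $\|B_k\|_{L^2}\le3\zeta$.
\end{proof}

\begin{thebibliography}{CFMT11}
\bibitem[BCR84]{BCR84} C. Berg, J. P. R. Christensen and P. Ressel, \emph{Harmonic Analysis on Semigroups}, Springer, 1984.
\bibitem[BRS18]{BRS18} F. E. Benth, B. R\"udiger and A. S\"uss, Ornstein--Uhlenbeck processes in Hilbert space with non-Gaussian stochastic volatility, \emph{Stochastic Process. Appl.} 128 (2018), 461--486.
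\bibitem[CCK23]{CCK23} S. Cox, C. Cuchiero and A. Khedher, Infinite-dimensional Wishart processes, arXiv:2304.03490.
\bibitem[CFMT11]{CFMT11} C. Cuchiero, D. Filipovi\'c, E. Mayerhofer and J. Teichmann, Affine processes on positive semidefinite matrices, \emph{Ann. Appl. Probab.} 21 (2011), 397--463.
\bibitem[Cho69]{Cho69} G. Choquet, Deux exemples classiques de repr\'esentation int\'egrale, \emph{Enseign. Math.} 15 (1969), 63--75.
\bibitem[CKK22a]{CKK22a} S. Cox, S. Karbach and A. Khedher, Affine pure-jump processes on positive Hilbert--Schmidt operators, \emph{Stochastic Process. Appl.} 151 (2022); arXiv:2012.10406.
\bibitem[CKK22b]{CKK22b} S. Cox, S. Karbach and A. Khedher, An infinite-dimensional affine stochastic volatility model, \emph{Math. Finance} 32 (2022); arXiv:2108.02604.
\bibitem[CT20]{CT20} C. Cuchiero and J. Teichmann, Generalized Feller processes and Markovian lifts of stochastic Volterra processes: the affine case, \emph{J. Evol. Equ.} 20 (2020), 1301--1348.
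\bibitem[DFL98]{DFL98} D. A. Dawson, K. Fleischmann and G. Leduc, Continuous dependence of a class of superprocesses on branching parameters and applications, \emph{Ann. Probab.} 26 (1998), 562--601.
\bibitem[DFS03]{DFS03} D. Duffie, D. Filipovi\'c and W. Schachermayer, Affine processes and applications in finance, \emph{Ann. Appl. Probab.} 13 (2003), 984--1053.
\bibitem[DKS94]{DKS94} E. B. Dynkin, S. E. Kuznetsov and A. V. Skorokhod, Branching measure-valued processes, \emph{Probab. Theory Related Fields} 99 (1994), 55--96.
\bibitem[FM08]{FM08} L. R. G. Fontes and P. Mathieu, K-processes, scaling limit and aging for the trap model in the complete graph, \emph{Ann. Probab.} 36 (2008), 1322--1358.
\bibitem[Kar23]{Kar23} S. Karbach, Finite-rank approximation of affine processes on positive Hilbert--Schmidt operators, arXiv:2301.06992.
\bibitem[Kar24]{Kar24} S. Karbach, Heat-modulated affine stochastic volatility models for forward curve dynamics, arXiv:2409.13070.
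\bibitem[KST13]{KST13} M. Keller-Ressel, W. Schachermayer and J. Teichmann, Regularity of affine processes on general state spaces, \emph{Electron. J. Probab.} 18 (2013).
\bibitem[Led00]{Led00} G. Leduc, The complete characterization of a general class of superprocesses, \emph{Probab. Theory Related Fields} 116 (2000), 317--358.
\bibitem[Li22]{Li22} Z. Li, \emph{Measure-Valued Branching Markov Processes}, second edition, Springer, 2022.
\bibitem[May12]{May12} E. Mayerhofer, Affine processes on positive semidefinite $d\times d$ matrices have jumps of finite variation in dimension $d>1$, \emph{Stochastic Process. Appl.} 122 (2012); arXiv:1104.0784.
\bibitem[Mey66]{Mey66} P.-A. Meyer, \emph{Probability and Potentials}, Blaisdell, 1966.
\bibitem[PR06]{PR06} V. P\'erez-Abreu and A. Rocha-Arteaga, On the L\'evy--Khintchine representation of L\'evy processes in cones of Banach spaces, \emph{Publ. Mat. Urug.} 11 (2006).
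\bibitem[SHW17]{SHW17} I. Siemon, A. S. Holevo and R. F. Werner, Unbounded generators of dynamical semigroups, arXiv:1707.02266.
\bibitem[STY20]{STY20} T. Schmidt, S. Tappe and W. Yu, Infinite dimensional affine processes, \emph{Stochastic Process. Appl.} 130 (2020), 7131--7169.
\end{thebibliography}
\end{document}
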